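\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Verp}{\mathsf{Ver}_p}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\balp}{\boldsymbol\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ttL}{\mathtt L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
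\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\brj}{\mathfrak{brj}}
\newcommand{\tA}{\widetilde A}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Semisimplification along nilpotent elements]{Semisimplification of contragredient Lie algebras along arbitrary nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be the contragredient Lie algebra of a Cartan matrix of finite type in odd characteristic $p$, with $p>3$ in type $G_2$, and let $x\in\fg$ satisfy $(\ad x)^p=0$. We show that the semisimplification of $(\fg,x)$ is a Lie algebra in the Verlinde category whose roots form a parabolic restriction of an explicit finite root system. Its root components are simple modules over the part of degree zero. It is contragredient except for seven nilpotent orbits in characteristics $3$ and $5$, where an odd abelian summand splits off. In each exceptional type we determine the primes for which every nonabelian semisimplification is simple. As an application, we obtain the Brown superalgebra $\brj(2;5)$ from $E_8$.
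\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, Deligne's theorem \cite{Del02} reduces symmetric tensor categories of moderate growth to supergroups. In characteristic $p$ the same holds for Frobenius exact categories, provided that super vector spaces are replaced by the Verlinde category $\Verp$ \cite{Ost,CEO}. One would therefore like to understand the Lie algebras in $\Verp$.

Their main known source is the semisimplification functor $\sfS\colon\Rep(\balp_p)\to\Verp$. It turns an ordinary Lie algebra $\fg$ and an element $x$ with $(\ad x)^p=0$ into an operadic Lie algebra $\sfS(\fg,x)$. Kannan \cite{Kan} constructed most of the exceptional Lie superalgebras of \cite{BGL} in this way. He identified $\sfS(\fg,x)$ when $p=3$ and $x$ is a suitable sum of Chevalley generators, and left open the construction of $\brj(2;5)$.

For general $p$, Angiono, Plavnik and Sanmarco \cite[\S4.2]{APS1} described $\sfS(\fg,x)$ when $\fg$ is finite-dimensional contragredient and $x=e_i$ is one Chevalley generator. They obtained a lattice grading with simple components and an invariant form. Under the hypothesis that all relevant roots are \emph{$i$-good}, they also found generators and identified the root system with a parabolic restriction in the sense of \cite{CL}. They then defined contragredient Lie algebras in symmetric tensor categories and placed such examples in that framework \cite{APS2}.

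Root systems for these contragredient algebras are developed in \cite{ACEOPS}. That paper also proves a Cartan criterion, which shows that $\sfS(\fg,x)$ is semisimple if the Killing form of $\fg$ is non-degenerate. At the other extreme from $e_i$, regular nilpotent elements are treated in \cite{Ven,CEN}. Newton \cite{New} found simple Lie algebras of small length that come from non-regular ones.

\medbreak
Here we treat every $x$ with $(\ad x)^p=0$, for every Cartan matrix of finite type and every odd $p$, good or bad ($p>3$ for $G_2$). No hypothesis is made on the roots. Theorem~\ref{thm:main} shows that the roots of $\sfS(\fg,x)$ always form a parabolic restriction of a finite root system, though not always of the root system of $\fg$. The root components are simple modules over the part of degree zero, and the bracket of two of them is onto whenever the sum of their degrees is a root. The algebra is contragredient with exactly seven exceptions, and in those it is the direct sum of a contragredient algebra and an odd abelian one.

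In exceptional types we go from semisimplicity to simplicity. By Theorem~\ref{thm:simple}, every nonabelian $\sfS(\fg,x)$ is simple unless the type and the prime are $(G_2,5)$, $(F_4,5)$, $(E_6,3)$ or $(E_8,3)$, and each of these four pairs has a counterexample. We also prove that $\sfS(\fg,x)$ always satisfies the PBW theorem, and that $\brj(2;5)$ is a semisimplification of $E_8$. We do not treat $p=2$, nor arbitrary elements of the Brown algebras in characteristic $3$; see Remark~\ref{rem:compare} for their Chevalley generators.

The functor $\sfS$ is not exact, so it preserves neither simplicity nor surjectivity. It does preserve identities between tensors. Our method is to deduce both properties from identities satisfied by split Casimir operators.

\medbreak
The paper is organized as follows. In \S\ref{sec:classical} we collect facts on parabolic restrictions, Levi subalgebras and nilpotent elements. In \S\ref{sec:verp} we recall the Verlinde category and give a criterion for a module to stay simple under $\sfS$. The results are proved in \S\ref{sec:main}, which starts from one simple factor of a Levi subalgebra and ends with Lie superalgebras.

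\section{Contragredient Lie algebras of finite type}\label{sec:classical}

\subsection{Conventions}
The field $\bk$ is algebraically closed of characteristic $p>2$. We fix an irreducible reduced finite root system $\Phi$ with base $\Pi=\{\alpha_1,\dots,\alpha_\theta\}$ and Cartan matrix $A$, numbered as in \cite{Bou}. We assume $p>3$ if $\Phi=G_2$. A tilde marks a subsystem of type $A$ made of short roots.

Let $\fg=\fg(A)$ be the contragredient Lie algebra of $A$, with Cartan subalgebra $\fh$ of dimension $2\theta-\rk A$ and Chevalley generators $e_i,f_i,h_i$. Then $\fg=\Lie G$ for the following reductive group $G$. If $\Phi=A_{n-1}$ and $p\mid n$, it is $\GL_n$. If $\Phi=E_6$ and $p=3$, it is the Levi subgroup of type $E_6$ in the simply connected group of type $E_7$. Otherwise it is simple and simply connected.

In all cases the differentials $d\alpha_i\in\fh^*$ are linearly independent, and so are the $h_i$. The algebra $\fg$ has a non-degenerate $G$-invariant symmetric form $B$. By our assumption on $p$, the Chevalley structure constant $N_{\beta,\gamma}$ is nonzero in $\bk$ whenever $\beta$, $\gamma$ and $\beta+\gamma$ are roots.

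\subsection{Parabolic restrictions}
For $J\subseteq\Pi$ put $Q_J=\bZ\Phi/\bZ J$, and let $\pi\colon\bZ\Phi\to Q_J$ be the projection. The \emph{parabolic restriction} of $\Phi$ along $J$ is
\[
\Phi^J=\pi(\Phi)\setminus\{0\}.
\]
Its primitive vectors form the reduced root system studied in \cite{CL}. The \emph{simple roots} $\pi(\alpha)$, $\alpha\in\Pi\setminus J$, are a basis of $Q_J$, and they define positivity and height. We use the same notation for reducible or empty root systems.

\begin{lemma}\label{lem:decompose}
Every positive $\nu\in\Phi^J$ that is not simple is the sum of a simple root and a positive element of $\Phi^J$.
\end{lemma}

\begin{proof}
Take a root $\beta$ of minimal height with $\pi(\beta)=\nu$. It is not simple, so $\beta=\beta'+\alpha$ with $\beta'$ a positive root and $\alpha\in\Pi$. Minimality gives $\alpha\notin J$, and $\pi(\beta')\neq0$ because $\nu$ is not simple.
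\end{proof}

\subsection{Modules over a Levi subalgebra}\label{subsec:levi}
Let $L\subseteq G$ be the Levi subgroup attached to $J$. Its derived group is the direct product of simply connected simple groups $L_k$, one for each connected component of $J$. Put $\fl=\Lie L$ and $\fl_k=\Lie L_k$. The map $\pi$ gives a grading
\[
\fg=\fl\oplus\bigoplus_{\nu\in\Phi^J}\fg_\nu .
\]

\begin{lemma}[\cite{Kos,ABS}]\label{lem:kostant}
Each $\fg_\nu$, $\nu\in\Phi^J$, is a simple $L$-module. If $\mu$, $\nu$ and $\mu+\nu$ lie in $\Phi^J$, then $[\fg_\mu,\fg_\nu]=\fg_{\mu+\nu}$.
\end{lemma}

\begin{proof}
In characteristic zero this is \cite[Theorem 0.1]{Kos}. Submodules are spanned by root vectors, so both claims depend only on which $N_{\beta,\gamma}$ are nonzero.
\end{proof}

Thus $\fg_\nu=\bigotimes_kW_k$, where $W_k$ is a simple Weyl module of $L_k$ with one-dimensional weight spaces. We call these modules the \emph{factors} of $\fg_\nu$. Write $V$ for the natural module of a classical $L_k$. Up to duality, the nontrivial factors are among the following:
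\begin{equation}\label{eq:list}
\begin{array}{c|l}
L_k&W_k\\ \hline
A_{n-1}&\Lambda^mV;\quad \Sym^2V\ (\Phi\text{ of type }B,C,F_4);\quad \Sym^3V\ (n=2,\ \Phi=G_2)\\
B_n&V;\quad\text{the spin module }(n=2,3,\ \Phi=F_4)\\
C_n&V;\quad \Lambda^3V/V\text{, of dimension }14\ (n=3,\ \Phi=F_4)\\
D_n&V;\quad\text{the half-spin modules }(4\le n\le7)\\
E_6,\ E_7&\text{the minuscule modules, of dimensions }27,\ 56.
\end{array}
\end{equation}
Indeed, if all roots of $L_k$ are long, as happens when $\Phi$ is simply laced, then $|\langle\beta,\alpha^\vee\rangle|\le1$ for roots $\alpha$ of $L_k$ and $\beta\ne\pm\alpha$. So $W_k$ is minuscule.

For classical $\Phi$, the natural module of $\fg$ restricts to $\bigoplus_aV_a$ in type $A$, and to $V_0\oplus\bigoplus_a(V_a\oplus V_a^*)$ in types $B$, $C$, $D$. In the latter types the components are, up to duality,
\begin{equation}\label{eq:classical}
\fg_{\eps_a+\eps_b}=V_a\ot V_b,\quad \fg_{\eps_a-\eps_b}=V_a\ot V_b^*,\quad \fg_{\eps_a}=V_a\ot V_0,\quad \fg_{2\eps_a}=\Lambda^2V_a\text{ or }\Sym^2V_a .
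\end{equation}

The remaining cases are read from the tables of roots. In $F_4$, the nontrivial factors have dimensions $2,3$ for $\tA_1$; $6$ for $\tA_2$; $4,5$ for $B_2$; $7,8$ for $B_3$; and $14$ for $C_3$. In $G_2$ with $J=\tA_1$, the components of degrees $1,2$ have dimensions $4,1$.

\subsection{Nilpotent elements}\label{subsec:nilp}
Let $x\in\fg$ satisfy $(\ad x)^p=0$. Its semisimple part is central, so we may assume that $x$ is nilpotent. Then $x^{[p]}$ is nilpotent and central, hence zero.

Let $L$ be the centralizer of a maximal torus of the stabilizer of $x$ in $G$. After conjugation, $L$ is attached to some $J\subseteq\Pi$. We have $x=\sum_kx_k$, where $x_k\in\fl_k$ satisfies $x_k^{[p]}=0$. Each $x_k$ is \emph{distinguished}, that is, no nontrivial torus of $L_k$ fixes it. We use the following known facts.

\begin{enumerate}[leftmargin=*,label=\rm(N\arabic*)]
\item\label{N1} If $L_k$ has type $A_{n-1}$, then $x_k$ is regular and $n\le p$. In types $B$, $C$, $D$, the Jordan blocks of $x_k$ on $V$ have distinct sizes, all at most $p$. These sizes are even in type $C$ and odd otherwise, and the blocks may be chosen mutually orthogonal \cite[\S\S1,\,4]{Jan2}.
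\item\label{N2} If $L_k$ has type $E_6$, $E_7$ or $E_8$, then $p\ge7$. If it has type $F_4$, then $p\geq5$. This follows from the lists of orbits with $x^{[p]}=0$ in \cite{CLNP,UGA}; see also the tables in \cite{Ste}.
\item\label{N3} If $L_k$ has type $E_7$, the centralizer of $x_k$ in $\fl_k$ has dimension $7$, $9$, $11$, $13$, $17$ or $21$ \cite[\S13.1]{Car}.
\end{enumerate}
In particular, for $p=3$ all components of $J$ have type $A_1$ or $A_2$, long or short. For $p=5$, no component has type $B_3$ or $D_n$ with $n\ge5$.

\section{Lie algebras in the Verlinde category}\label{sec:verp}

\subsection{The semisimplification functor}
We identify $\Rep(\balp_p)$ with the category of finite-dimensional $\bk[t]/(t^p)$-modules, where $t$ is primitive. The functor $\sfS\colon\Rep(\balp_p)\to\Verp$ is $\bk$-linear and symmetric monoidal. It sends the Jordan block of size $d<p$ to the simple object $\ttL_d$, and the block of size $p$ to zero. The objects $\one=\ttL_1$ and $\ttL_{p-1}$ are the even and odd lines of a copy of the category of super vector spaces, and they are the only invertible objects; see \cite{Ost,Kan}.

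The functor $\sfS$ preserves duals, traces and split epimorphisms, as well as $\Lambda^m$ and $\Sym^m$ for $m<p$. We have $\sfS(M)=0$ if and only if $M$ is free, which forces $p\mid\dim M$. A morphism $\one\to M$ with image in $tM$ is negligible, so $\sfS$ sends it to zero. In $\Verp$, a tensor product of nonzero objects, or of nonzero morphisms, is nonzero.

\subsection{Contragredient algebras and full modules}
Until Corollary~\ref{cor:pbw}, a Lie algebra in $\Verp$ means an operadic one: an object with an antisymmetric bracket that satisfies the Jacobi identity. It is \emph{simple} if it is nonabelian and has no proper nonzero ideals. We write $\End(X)=X\ot X^*$ for the internal endomorphism algebra, and $\tau$ for the symmetry of $X\ot X$.

\begin{definition}
A $\bZ$-graded Lie algebra $\fk$ in $\Verp$ is \emph{contragredient} if it is generated by $\fk_{-1}\oplus\fk_0\oplus\fk_1$, if $\fk_{-1}\simeq\fk_1^*$ as $\fk_0$-modules, and if every nonzero graded ideal meets $\fk_0$ nontrivially.
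\end{definition}

These are the properties that characterize the algebras constructed in \cite{APS2}. The contragredient datum consists of $\fk_0$, its module $\fk_1$, and the bracket $\fk_1\ot\fk_{-1}\to\fk_0$.

\begin{definition}
A module $X$ over a Lie algebra $\fk$ in $\Verp$ is \emph{full} if the image of $\fk$ generates $\End(X)$ as a unital algebra.
\end{definition}

A full module is simple or zero. If $X_1$ is full over $\fk_1$ and $X_2$ is full over $\fk_2$, then $X_1\ot X_2$ is full over $\fk_1\oplus\fk_2$.

\begin{lemma}\label{lem:criterion}
Let $W$ be a module over a Lie algebra $\fk$ in $\Rep(\balp_p)$, and let $\Omega\in\fk\ot\fk$ be $\balp_p$-invariant. Suppose that $\Omega$ commutes with $\tau$ on $W\ot W$, and that its minimal polynomials on $\Sym^2W$ and $\Lambda^2W$ are coprime. Then $\sfS(W)$ is a full $\sfS(\fk)$-module.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\tau=f(\Omega)$ on $W\ot W$ for some polynomial $f$. This identity persists on $X\ot X$, where $X=\sfS(W)$. Let $\cA\subseteq\End(X)$ be the unital subalgebra generated by $\sfS(\fk)$. Then $\tau$, viewed as a morphism $\one\to\End(X)\ot\End(X)$, factors through $\cA\ot\cA$. This morphism is the copairing of the non-degenerate trace form of $\End(X)$. Hence the identity of $\End(X)$ factors through $\cA$.
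\end{proof}

\section{Semisimplification along a nilpotent element}\label{sec:main}

\begin{notation}
We fix $x=\sum_kx_k$, $L$ and $J$ as in \S\ref{subsec:nilp}. We let $t$ act by $x$ on $L$-modules and by $x_k$ on $L_k$-modules. Put
\[
\fs=\sfS(\fg,x),\qquad\fs_0=\sfS(\fl),\qquad\fs_\nu=\sfS(\fg_\nu),\qquad\nabla=\{\nu\in\Phi^J:\fs_\nu\ne0\}.
\]
The form $\sfS(B)$, again denoted by $B$, is symmetric, invariant and non-degenerate. It pairs $\fs_\nu$ with $\fs_{-\nu}$.
\end{notation}

\subsection{The components of $(\fg,x)$}
We first study one simple factor $L_k$ at a time.

\begin{lemma}\label{lem:vanish}
Let $W$ be a nontrivial $L_k$-module from \eqref{eq:list}. Then $\sfS(W)=0$ exactly in the following cases:
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item $L_k$ has type $A_{p-1}$;
\item $L_k$ has type $A_{p-2}$ and $W$ is $\Sym^2V$ or its dual;
\item $L_k$ has type $B_n$, $p=2n+1$, $x_k$ is regular and $W=V$;
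\item $L_k$ has type $C_3$, $p=7$, $x_k$ is regular and $\dim W=14$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type $A_{p-1}$ we have $\sfS(V)=0$, and in type $A_{p-2}$ we have $\sfS(\Sym^2V)=\Sym^2\ttL_{p-1}=0$. The other modules in type $A$, the spin and half-spin modules, and the modules of dimension $27$ have dimension prime to $p$. By \ref{N1}, the natural module in types $B$, $C$, $D$ is free only in case (c).

The modules of dimensions $14$ and $56$ can be free only if $p=7$. For $C_3$ we have $\Lambda^3V=W\oplus V$. If $x_k$ is regular, then $\sfS(V)$ is the odd line, so $\Lambda^3\sfS(V)\simeq\sfS(V)$ and $\sfS(W)=0$. Otherwise $\sfS(V)=\ttL_4\oplus\ttL_2$. Then $\Lambda^3\sfS(V)$ contains two copies of $\ttL_4$, so $\sfS(W)\neq0$.

For $E_7$, the trace form of $W$ is non-degenerate, so $\fl_k$ is a direct summand of $W\ot W^*$. If $W$ were free, $\fl_k$ would be free. The centralizer of $x_k$ would then have dimension $133/7=19$, contrary to \ref{N3}.
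\end{proof}

When $x_k$ is regular and $p$ exceeds the Coxeter number of $L_k$, the simplicity contained in the next statement is known; see \cite{Ven} and \cite[\S3]{CEN}.

\begin{proposition}\label{prop:full}
For every $W$ in \eqref{eq:list}, the $\sfS(\fl_k)$-module $\sfS(W)$ is full.
\end{proposition}

\begin{proof}
We may assume that $L_k$ is not of type $A_{p-1}$. Then, by \ref{N1} and \ref{N2}, the normalized invariant form of $\fl_k$ is non-degenerate over $\bZ_{(p)}$. So the split Casimir element $\Omega=\sum u_i\ot u^i$, formed from dual bases, is defined over $\bZ_{(p)}$.

Let $\lambda$ be the highest weight of $W$ and put $c(\mu)=(\mu,\mu+2\rho)$. In characteristic zero, $\Omega$ acts on a summand of $W\ot W$ of highest weight $\mu$ by $\frac12c(\mu)-c(\lambda)$. The resulting polynomial identities on $\Sym^2W$ and $\Lambda^2W$ reduce modulo $p$. By Lemma~\ref{lem:criterion}, it suffices to check that the two sets of eigenvalues remain disjoint modulo $p$. We list them up to a common shift and a factor $2$.

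For $W=\Lambda^mV$ in type $A_{n-1}$, the summands have highest weights $\varpi_{m-j}+\varpi_{m+j}$, where $0\le j\le\min(m,n-m)$. On these, $\tau=(-1)^j$ and $\Omega=-j(j+1)$. For $j\ne j'$ the difference $(j-j')(j+j'+1)$ is nonzero in $\bk$, since $j+j'+1\le n<p$.

For a half-spin module of $D_n$, the summands are one half of $\Lambda^nV$, for $j=0$, and $\Lambda^{n-2j}V$, for $1\le j\le n/2$. Here $\tau=(-1)^j$ and $\Omega=-2j^2$. If $j-j'$ is odd, then $j+j'\le5$, and $j+j'\le3$ when $n=4$. This suffices, because $p\geq5$ for $n=4$ and $p\ge7$ otherwise.

In the next table, summands are named by a partition or by their dimension.
\[
\begin{array}{l|l|l|l|l|l}
L_k,\ W&\Sym^2W&\Omega&\Lambda^2W&\Omega&\\ \hline
A_{n-1},\ \Sym^2V&(4),(2,2)&4,-2&(3,1)&0&p\ge3\\
A_1,\ \Sym^3V&7,3&12,2&5,1&6,0&p\ge5\\
B_3,\ 8&35,1&6,0&21,7&5,3&p\ge7\\
C_3,\ 14&84,21&18,8&90,1&14,0&p\ge5\\
E_6,\ 27&351',27&0,-10&351&-2&p\ge7\\
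E_7,\ 56&1463,133&0,-12&1539,1&-2,-30&p\ge7
\end{array}
\]
The last column records what \ref{N1}, \ref{N2} and our conventions give. In every row the two sets are disjoint modulo $p$.

It remains to treat $W=V$ in types $B$, $C$, $D$; this includes the spin module of $B_2=C_2$. Write $V$ as an orthogonal sum of Jordan blocks $V_s$ of sizes $d_s$. Let $\fk_s\subseteq\fl_k$ be the orthogonal or symplectic Lie algebra of $V_s$, which is stable under $\ad x_k$. Then $X=\sfS(V)$ is the sum of the objects $X_s=\ttL_{d_s}$ with $d_s<p$.

In the orthogonal case, the split Casimir of $\fk_s$ has eigenvalues $1$ and $1-d_s$ on $\Sym^2V_s$, and $-1$ on $\Lambda^2V_s$. In the symplectic case, it has eigenvalue $1$ on $\Sym^2V_s$, and $-1$ and $-1-d_s$ on $\Lambda^2V_s$. By parity, $d_s\ne2$ in the first case and $d_s\ne p-2$ in the second. So $X_s$ is full over $\sfS(\fk_s)$.

The non-unital algebra generated by $\sfS(\fk_s)$ is therefore an ideal of the simple algebra $\End(X_s)$. It is all of $\End(X_s)$ unless $\End(X_s)=\one$, that is, unless $d_s\in\{1,p-1\}$. By \ref{N1} this happens for at most one $s$. Hence the unital algebra $\cA$ generated by $\sfS(\fl_k)$ contains every $\End(X_s)$, including the projectors $\epsilon_s$ onto the $X_s$. For $r\ne s$, the $(r,s)$ block of the action is a split epimorphism $\fl_k\to V_r\ot V_s^*$. Thus $\epsilon_r\cA\epsilon_s=X_r\ot X_s^*$, and $\cA=\End(X)$.
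\end{proof}

\begin{proposition}\label{prop:cubic}
Let $\nu_1,\nu_2,\nu_3\in\nabla$ have sum zero. Then $B([\fs_{\nu_1},\fs_{\nu_2}],\fs_{\nu_3})\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kostant}, the $L$-invariant form $T(a,b,c)=B([a,b],c)$ on $\fg_{\nu_1}\ot\fg_{\nu_2}\ot\fg_{\nu_3}$ is nonzero. Fix $k$, and let $U_1,U_2,U_3$ be the corresponding factors for $L_k$.

The module $U_1\ot U_3$ is generated by the tensor product of a highest and a lowest weight vector. So an invariant form on $U_1\ot U_2\ot U_3$ is determined by a functional on one weight space of $U_2$, and is unique up to a scalar. It follows that $T=\bigotimes_kT_k$, where $T_k$ is a nonzero $L_k$-invariant form.

We must show that $\sfS(T_k)\ne0$, knowing that all $\sfS(U_i)$ are nonzero. It is enough to find a split epimorphism of $L_k$-modules $U_1\ot U_2\to U_3^*$, after permuting the indices. If some $U_i$ is trivial, Schur's lemma gives an isomorphism. Assume that none is trivial.

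Let $L_k$ have type $A_{n-1}$, so that $n<p$. Suppose that $U_1$ and $U_2$ are exterior powers of $V$. Every dominant weight $\mu$ of $U_1\ot U_2$ satisfies $\langle\mu+\rho,\alpha^\vee\rangle\le n+1\le p$ for all positive roots $\alpha$ of $L_k$. Hence $U_1\ot U_2$ is semisimple \cite[II.2.14, II.5.6]{Jan1}, and we are done.

If two of the $U_i$ are not exterior powers, the description in \S\ref{subsec:levi} leaves only $\Phi=F_4$ and $n\le3$. We may then take $U_1=U_2$ equal to $\Sym^2V$ or its dual, and $p\geq5$ by Lemma~\ref{lem:vanish}. Now $U_1\ot U_2$ is a summand of $V^{\ot4}$ or its dual, which is semisimple because $p>4$.

Let $L_k$ have another type. The natural module of $B_n$ occurs only in degrees $\pm\eps_a$, both for classical $\Phi$ and in the standard coordinates of $F_4$. Three such degrees cannot have sum zero. Moreover, the product of the central characters of the $U_i$ is trivial. By \eqref{eq:list}, two possibilities remain.

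In the first, $U_1$ and $U_2$ are spin or half-spin modules and $U_3=V$. Clifford multiplication $V\to\Hom(U_1,U_2^*)$ is split injective: its composition with the transpose of Clifford multiplication in the opposite direction is multiplication by a power of $2$, up to sign. Its dual is the required map.

In the second, $L_k$ has type $E_6$ and the three modules coincide. The eigenvalues $0,-2,-10$ of $\Omega$ on $U_1\ot U_2$ are distinct modulo $p\ge7$. So the last eigenspace, which is $U_3^*$, is a direct summand.
\end{proof}

\subsection{The roots of $\sfS(\fg,x)$}
By Lemma~\ref{lem:vanish}, the set $\nabla$ may be smaller than $\Phi^J$. We show that it is still a parabolic restriction.

\begin{notation}
For simply laced $\Phi$, let $J_0$ be the union of the components of $J$ of type $A_{p-1}$. Put $J_1=J\setminus J_0$, and let $\Psi$ be the set of roots orthogonal to $J_0$.
\end{notation}

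\begin{proposition}\label{prop:roots}
There are a finite root system $\Phi'$, a subset $J'$ of a base of $\Phi'$, and a homomorphism $\varphi\colon Q_{J'}\to Q_J$ with the following properties:
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item $\varphi$ maps $\Phi'^{J'}$ bijectively onto $\nabla$;
\item no nonzero element of $\ker\varphi$ is a sum of at most three elements of $\Phi'^{J'}$.
\end{enumerate}
If $\Phi$ is simply laced, one can take $(\Phi',J')=(\Psi,J_1)$. In types $B$ and $C$, one can take $\Phi'$ of type $D$. In types $G_2$ and $F_4$ one can take $(\Phi,J)$, except in the following cases for $F_4$:
\[
\begin{array}{c|l|l|l}
p&J&\Phi'&J'\\ \hline
3&\tA_1&A_4&\emptyset\\
3&A_1+\tA_1&A_3&\emptyset\\
3&A_2\text{ or }\tA_2&A_2&\emptyset\\
3&A_2+\tA_1\text{ or }\tA_2+A_1&A_1&\emptyset\\
5&B_2&B_2\times B_2&\text{the long simple roots}\\
7&B_3\text{ or }C_3,\ x\text{ regular in }\fl&A_1&\emptyset.
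\end{array}
\]
The map $\varphi$ is injective except in the first two rows.
\end{proposition}

\begin{proof}
An element $\nu\in\Phi^J$ lies in $\nabla$ if and only if no factor of $\fg_\nu$ appears in Lemma~\ref{lem:vanish}.

If $\Phi$ is simply laced, only case (a) of that lemma occurs. A nontrivial minuscule module has no zero weight, so $\nabla=\pi(\Psi)\setminus\{0\}$. The set $J_1$ is a base of the intersection of $\Psi$ with its span, so it extends to a base of $\Psi$ \cite[VI, \S1.7, Proposition 24]{Bou}. An element of $\bZ J$ orthogonal to $J_0$ lies in $\bZ J_1$. Hence $\bZ\Psi/\bZ J_1\to Q_J$ is injective.

In types $B$ and $C$ we use \eqref{eq:classical}. Let $R=\{a\neq0:\dim V_a<p\}$, and let $K\subseteq R$ consist of those $a$ with $\fs_{2\eps_a}\neq0$. Then $\nabla$ consists of the $\pm\eps_a\pm\eps_b$ with $a\ne b$ in $R$, the $\pm2\eps_a$ with $a\in K$, and, if $\sfS(V_0)\ne0$, the $\pm\eps_a$ with $a\in R$. This is the parabolic restriction in type $D$ for the Levi subgroup $\GL_2^{K}\times\GL_1^{R\setminus K}$, with an extra factor $\SO_4$ if $\sfS(V_0)\ne0$.

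In type $G_2$ no component vanishes. In type $F_4$, Lemma~\ref{lem:vanish} leaves the cases in the table. We write the roots as $\pm\eps_i$, $\pm\eps_i\pm\eps_j$ and $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$, and we replace $J$ by a conjugate when convenient.

\emph{First row.} Take $J=\{\eps_4\}$. The degrees $\pm\eps_i$ vanish. What remains is $\{w_i-w_j:i\neq j\}\cup\{\pm w_i\}$, where $w_1,\dots,w_4$ are the vectors $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3)$ with an even number of minus signs. Realize $A_4$ in $\bZ^5$, and let $\varphi$ send the standard basis to $w_1,\dots,w_4,0$. On the root lattice, the kernel is generated by $(1,1,1,1,-4)$. This vector has $\ell^1$-norm $8$, whereas a sum of at most three roots has norm at most $6$.

\emph{Second row.} Take $J=\{\eps_4,\eps_1-\eps_2\}$, and put $u=\pi(\eps_1)$ and $w=\frac12\pi(\eps_3)$. The degrees $\pm u$ and $\pm2w$ vanish, and
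\[
\nabla=\{\pm2u,\ \pm w,\ \pm u\pm w,\ \pm u\pm2w\}.
\]
Realize $A_3$ in $\bZ^4$, and send the standard basis to $u,-u,-w,-2w$. The kernel on the root lattice is generated by $(1,1,-4,2)$, again of norm $8$.

\emph{Other rows.} In the third row, the surviving roots are those orthogonal to $J$. In the fourth, the components of degrees $1,2,\dots$ have dimensions $3\cdot2,\ 3\cdot3,\ 1\cdot2,\ 3\cdot1$ for $A_2+\tA_1$, and $6\cdot2,\ 6\cdot1,\ 1\cdot2$ for $\tA_2+A_1$. Only the degrees $\pm3$ survive. In the fifth, take $J$ in the span of $\eps_3,\eps_4$. The degrees $\pm\eps_1,\pm\eps_2$ vanish, leaving $\frac12(\pm\eps_1\pm\eps_2)$ and $\pm\eps_1\pm\eps_2$. In the last row, the components of degrees $1,2$ have dimensions $8,7$ or $14,1$, and exactly one of the two survives.
\end{proof}

Call $\nu\in\nabla$ \emph{inert} if $[\fs_0,\fs_\nu]=0$. Inert roots obstruct contragredience. They turn out to occur in these seven cases:
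\begin{equation}\label{eq:seven}
\begin{array}{c|l|l}
p&\Phi&J\\ \hline
3&F_4&A_2+\tA_1,\quad\tA_2+A_1\\
3&E_6,\ E_7,\ E_8&2A_2+A_1\\
3&E_8&2A_2+2A_1\\
5&E_8&A_4+A_3.
\end{array}
\end{equation}
In each of them $x$ is regular in $\fl$, so each is a single nilpotent orbit.

\begin{lemma}\label{lem:inert}
Inert roots exist if and only if $(p,\Phi,J)$ appears in \eqref{eq:seven}. If $\nu$ is inert, then so is $-\nu$, we have $\fs_\nu\simeq\ttL_{p-1}$, and $\nu+\mu\notin\nabla$ for all $\mu\in\nabla$.
\end{lemma}

\begin{proof}
Let $\nu$ be inert. Then so is $-\nu$, since $\fs_{-\nu}\simeq\fs_\nu^*$. Choose a root $\beta$ with $\pi(\beta)=\nu$. An element $h\in\fh$ annihilated by all $d\alpha$, $\alpha\in J$, commutes with $x$. It defines a morphism $\one\to\fs_0$ that acts on $\fs_\nu$ by the scalar $d\beta(h)$, so this scalar is zero. Since the $d\alpha_i$ are linearly independent, we get $\nu\in pQ_J$.

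The roots in the span of $J$ and $\beta$ have a base $J\cup\{\gamma\}$, which extends to a base of $\Phi$. So $\pi(\gamma)$ is primitive, and $\nu=\pm m\,\pi(\gamma)$ with $m$ a positive multiple of $p$. Let $M$ be the component of the diagram $J\cup\{\gamma\}$ that contains $\gamma$. The coefficient of $\gamma$ in the highest root of $M$ is at least $p$. For $p=3$, the components of $M\setminus\{\gamma\}$ have type $A_1$ or $A_2$. The tables of highest roots leave the following possibilities, all with $m=p$:
\[
\begin{array}{c|c|l|c}
p&M&M\setminus\{\gamma\}&\fs_\nu\\ \hline
3&F_4&A_2+\tA_1\text{ or }\tA_2+A_1&\ttL_2\\
3&E_6&2A_2+A_1&\ttL_2\\
5&E_8&A_4+A_3&\ttL_4\\
5&E_8&A_4+A_2+A_1&\ttL_3\ot\ttL_2.
\end{array}
\]
By Proposition~\ref{prop:full}, $\fs_\nu$ is full. As the action is zero, $\End(\fs_\nu)=\one$, which excludes the last row. The subdiagrams $J$ compatible with the other rows are those in \eqref{eq:seven}.

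Conversely, each type in \eqref{eq:seven} is a single conjugacy class of subdiagrams, and admits a $\gamma$ as in one of the first three rows. For $\nu=p\,\pi(\gamma)$, the module $\fg_\nu$ is one Jordan block of size $p-1$. Since $\fs_\nu$ is invertible, $\fs_0$ acts on it by $\pm\sfS(\chi)$, where $\chi\colon\fl\to\bk$ is the trace of the action on $\fg_\nu$.

Write $\chi=B(z,-)$, with $z\in\fh$ central in $\fl$. Because $\nu\in pQ_J$, the restriction of $\chi$ to $\fh$ lies in the span of the $d\alpha$, $\alpha\in J$. Hence $z$ lies in the center of $\bigoplus_k\fl_k$, which is spanned by the identity matrices of the factors $\fsl_p$. The identity lies in $[x_k,\fsl_p]$, as the relation $[d/dy,y]=1$ on $\bk[y]/(y^p)$ shows. So $z\in[x,\fl]$, whence $\sfS(\chi)=0$ and $\nu$ is inert.

For the last claim we use Proposition~\ref{prop:roots}. In type $F_4$ we have $\nabla=\{\pm\nu\}$. The same holds for $p=5$, where $(\Psi,J_1)$ has type $(A_4,A_3)$. In the other cases $\Psi$ has type $A_2$ or $A_2\times A_2$. There $\nu$ comes from a component that meets $J_1$, and the restriction of this component is $\{\pm\nu\}$.
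\end{proof}

\subsection{The structure of $\sfS(\fg,x)$}
From now on we identify $\nabla$ with $\Phi'^{J'}$ through $\varphi$. This defines simple roots, positivity and height in $\nabla$. Let $\fs_\pm$ be the sum of the $\fs_{\pm\nu}$ with $\nu$ positive.

\begin{theorem}\label{thm:main}
Let $A$ be an indecomposable Cartan matrix of finite type and let $p>2$, with $p>3$ in type $G_2$. Let $x\in\fg(A)$ satisfy $(\ad x)^p=0$, put $\fs=\sfS(\fg(A),x)$, and let $(\Phi',J')$ be as in Proposition~\ref{prop:roots}.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{main1} The Lie algebra $\fs=\fs_-\oplus\fs_0\oplus\fs_+$ is $Q_{J'}$-graded, and its set of roots $\nabla$ is the parabolic restriction $\Phi'^{J'}$. The non-degenerate invariant symmetric form $B$ vanishes on $\fs_\mu\ot\fs_\nu$ unless $\mu+\nu=0$.
\item\label{main2} For every $\nu\in\nabla$, the $\fs_0$-module $\fs_\nu$ is full, hence simple.
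\item\label{main3} If $\mu$, $\nu$ and $\mu+\nu$ lie in $\nabla$, then $[\fs_\mu,\fs_\nu]=\fs_{\mu+\nu}$.
\item\label{main4} The subalgebra $\fs_\pm$ is generated by the $\fs_{\pm\alpha}$, where $\alpha$ runs over the simple roots of $\nabla$.
\item\label{main5} With the grading by height, $\fs$ is contragredient if and only if $(p,\Phi,J)$ does not appear in \eqref{eq:seven}. In those seven cases $\fs=\fc\oplus\fz$, where $\fc$ is a contragredient ideal and $\fz\neq0$ is a central sum of copies of $\ttL_{p-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\fs$ and its form are $Q_J$-graded. By Proposition~\ref{prop:roots}(2), every relation $\mu+\nu=\eta$ among elements of $\nabla\cup\{0\}$ that holds in $Q_J$ also holds in $Q_{J'}$. So the grading lifts, which proves \ref{main1}.

We have $\fs_\nu=\bigotimes_k\sfS(W_k)$, and the morphisms $\sfS(\fl_k)\to\fs_0$ induce the actions on the factors. Thus \ref{main2} follows from Proposition~\ref{prop:full}. In \ref{main3}, the subobject $[\fs_\mu,\fs_\nu]$ is an $\fs_0$-submodule of the simple module $\fs_{\mu+\nu}$. It is nonzero by Proposition~\ref{prop:cubic}. Part \ref{main4} follows from \ref{main3} and Lemma~\ref{lem:decompose}, by induction on the height.

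For \ref{main5}, let $\fz$ be the sum of the $\fs_\nu$ with $\nu$ inert. For such $\nu$, invariance gives $B([\fs_\nu,\fs_{-\nu}],\fs_0)=0$, so $[\fs_\nu,\fs_{-\nu}]=0$. With Lemma~\ref{lem:inert}, this shows that $\fz$ is central. If $\fz\ne0$, it is a graded ideal that meets $\fs_0$ trivially, so $\fs$ is not contragredient.

In all cases $\fs=\fc\oplus\fz$, where the ideal $\fc=\fz^\perp$ is the sum of $\fs_0$ and the components that are not inert. It remains to see that $\fc$ is contragredient. Write $\fc_n$ for its part of height $n$. The form identifies $\fc_{-1}$ with $\fc_1^*$, and \ref{main4} gives $\fc_{\pm n}=[\fc_{\pm1},\fc_{\pm(n-1)}]$ for $n\ge2$.

Suppose that $I\neq0$ is a graded ideal of $\fc$ with $I_0=0$. Choose $I_n\ne0$ with $|n|$ minimal, say $n>0$. Then $[I_n,\fc_{-1}]=0$. If $n\geq2$, invariance gives
\[
B(I_n,\fc_{-n})=B([I_n,\fc_{-1}],\fc_{1-n})=0,
\]
which contradicts non-degeneracy. If $n=1$, it gives $B([\fs_0,I_1],\fc_{-1})=0$, so $\fs_0$ acts by zero on $I_1$. By \ref{main2}, $I_1$ projects onto some $\fs_\alpha\subseteq\fc_1$. Then $\alpha$ is inert, which is again a contradiction.
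\end{proof}

\begin{remark}\label{rem:compare}
For $x=e_i$ we have $J=\{\alpha_i\}$, and each $\fg_\nu$ is one Jordan block. Theorem~\ref{thm:main} then gives the main theorem of \cite{APS1} for these matrices, with the simple roots of $\Phi'^{J'}$ as generating degrees and without the hypothesis that roots be $i$-good. The change from $\Phi$ to $\Phi'$ is necessary. For a short root of $F_4$ and $p=3$, which is the example of a root that is not good given there, $\nabla$ has type $A_4$, whereas $Q_J$ has rank three.

The other finite-dimensional algebras considered in \cite{APS1} are the Brown algebras. Their one case with roots that are not good is $\mathfrak{br}(3)$, with its second matrix and $i=2$. By the computation in \cite[\S4.2]{APS1}, the positive roots are $\mu,2\mu,\nu,2\nu$ for a basis $\mu,\nu$ of the lattice. That computation and the Chevalley involution show that the brackets $\Lambda^2\fg_{\pm\mu}\to\fg_{\pm2\mu}$ and $\Lambda^2\fg_{\pm\nu}\to\fg_{\pm2\nu}$ are isomorphisms. No root is divisible by $3$, so none is inert. The proof of \ref{main5} shows that this semisimplification is contragredient as well.
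\end{remark}

\subsection{Simplicity and the PBW property}
If $x$ is distinguished in $\fg$, then $\fs=\fs_0$ and the grading gives no information. The next result covers these elements too.

\begin{theorem}\label{thm:simple}
Let $\Phi$ be exceptional, and assume that $(\Phi,p)$ is not one of
\[
(G_2,5),\qquad(F_4,5),\qquad(E_6,3),\qquad(E_8,3).
\]
Then $\fs$ is simple or zero, unless $(p,\Phi,J)$ appears in \eqref{eq:seven}, in which case $\fs$ is the abelian Lie algebra $\ttL_{p-1}\oplus\ttL_{p-1}$. For each of the four excluded pairs there is an $x$ such that $\fs$ is neither abelian nor simple.
\end{theorem}

\begin{proof}
Normalize $B$ so that long roots have square length $2$. In the cases under consideration it is non-degenerate over $\bZ_{(p)}$. Let $\Omega$ be the split Casimir operator on $\fg\ot\fg$, and let $E$ be the endomorphism $a\ot a'\mapsto B(a,a')\sum u_i\ot u^i$. Put $b=2+h^\vee/3$, where $h^\vee$ is the dual Coxeter number. For $G_2,F_4,E_6,E_7,E_8$ we have $b=\frac{10}3,5,6,8,12$. So the hypothesis says that $b\ne0$ in $\bk$.

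In characteristic zero, $\Sym^2\fg$ has three simple summands. The operator $\Omega$ acts by $-2h^\vee$ on the trivial one, and by $2$ and $-b$ on the others; see \cite{Del96,IK}. Since $(2h^\vee+2)(2h^\vee-b)=b\dim\fg$, we obtain the known identity
\begin{equation}\label{eq:vogel}
\bigl((\Omega-2)(\Omega+b)-bE\bigr)(1+\tau)=0 .
\end{equation}
It reduces modulo $p$. As $\Omega$ and $E$ are built from the bracket and the form, it also holds on $\fs\ot\fs$.

Let $I$ be a proper nonzero ideal of $\fs$. Then so is $I^\perp$. In element notation, the pairing of $\Omega(a\ot a')$ with $c\ot c'$ is $B([a,c],[a',c'])$. Hence $\Omega$ vanishes on $I\ot I^\perp$, and so does $E$. Both commute with $\tau$, so \eqref{eq:vogel} gives $2b(1+\tau)=0$ on $I\ot I^\perp$.

Therefore $I\ot I^\perp=I^\perp\ot I$ inside $\fs\ot\fs$. This forces $I=I^\perp$ and $\Sym^2I=0$. The object $I$ must then be simple, and $\dim\Sym^2\ttL_d=d(d+1)/2$ shows that $I\simeq\ttL_{p-1}$. Since $\fs/I\simeq I^*$, we get $\fs\simeq\ttL_{p-1}\oplus\ttL_{p-1}$, which is purely odd and hence abelian. This applies in the cases \eqref{eq:seven}, where an inert component is a proper nonzero ideal.

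It remains to show that a nonzero abelian $\fs$ occurs only in those cases. The Killing form of $\fs$ is $2h^\vee B$, so $p\mid h^\vee$. Thus $(\Phi,p)$ is $(F_4,3)$, $(E_7,3)$ or $(E_8,5)$, and $J\ne\Pi$ by \ref{N2}.

We claim that $\nabla\neq\emptyset$. By Proposition~\ref{prop:roots} this is clear for $F_4$, and when $J_0=\emptyset$. Otherwise $(J_0,\Psi)$ has type $(A_2,A_5)$ or $(2A_2,A_2)$ in $E_7$, and $(A_4,A_4)$ in $E_8$. The set $J_1$ has no component of type $A_n$ with $n\ge p-1$, so it is not a base of $\Psi$. This proves the claim. All roots of an abelian $\fs$ are inert, so Lemma~\ref{lem:inert} applies.

We turn to the excluded pairs. Take $J=B_2$ for $(F_4,5)$, $J=A_2$ for $(E_6,3)$, and $J=2A_2$ for $(E_8,3)$; for the first case, compare \cite[Proposition 7.1]{EEK}. By Proposition~\ref{prop:roots}, $\nabla$ has two components $\nabla_1$ and $\nabla_2$. So $\sum_{\nu\in\nabla_1}(\fs_\nu+[\fs_\nu,\fs_{-\nu}])$ is a proper nonzero ideal. No root is inert, so $\fs$ is not abelian.

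For $(G_2,5)$, write $\fg=\fsl_2\oplus\fsl_2\oplus(V\ot\Sym^3V)$ and let $x$ be regular nilpotent in $\fsl_2\oplus\fsl_2$. In $\mathsf{Ver}_5$ we have $\ttL_3\ot\ttL_4=\ttL_2$. So the image $\ttL_3$ of the second copy of $\fsl_2$ acts by zero on $\sfS(\Sym^3V)=\ttL_4$. It is therefore a proper nonabelian ideal of $\fs$.
\end{proof}

Semisimplification does not preserve the PBW property in general \cite[\S3.2]{Kan}, but it does here.

\begin{corollary}\label{cor:pbw}
Every algebra $\fs$ in Theorem~\ref{thm:main} satisfies the PBW theorem.
\end{corollary}

\begin{proof}
We use two results of \cite{Et}. A Lie subalgebra of an associative algebra in $\Verp$ is PBW. For $p=3$, the PBW property is equivalent to $[y,[y,y]]=0$ for all odd $y$.

If $\Phi$ is classical, or if $p\nmid h^\vee$, then the natural, respectively adjoint, module $U$ has a non-degenerate trace form. So $\fg\to\End(U)$ is split injective, and $\fs$ embeds in $\End(\sfS(U))$. For $(E_8,5)$, Theorem~\ref{thm:simple} shows that $\fs$ is abelian or embeds in $\End(\fs)$.

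Finally let $p=3$. Say that $J$ has $a$ components of type $A_1$ and $c$ of type $A_2$, and take $x=\sum_{\alpha_j\in J}e_j$. Grade $\fl$ by height. The map $\ad x$ is injective on negative degrees and surjective onto positive degrees. Its square, from degree $-1$ to degree $1$, is given by the Cartan matrix of $J$, which has rank $a+c$. So $\ad x$ and $(\ad x)^2$ have ranks $2a+6c$ and $a+3c$ on $\fl$. Thus $\fl$ has no Jordan block of size $2$, and $\fs_0$ is purely even.

For odd $y$, the element $[y,[y,y]]$ is odd, and it is central because its adjoint action vanishes. By Theorem~\ref{thm:main}\ref{main2}, the odd part of the center lies in $\fz$. Since $\fz\cap[\fs,\fs]=0$, we get $[y,[y,y]]=0$.
\end{proof}

\subsection{Lie superalgebras}
We end with the case in which the contragredient datum is an ordinary Cartan matrix with parities. For $p=3$, special cases of the next statement are in \cite{Kan,APS1}. We identify $J$ with a set of indices, and write $A_J$ for the corresponding submatrix of $A$.

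\begin{corollary}\label{cor:super}
Let $\Phi$ be simply laced, let all components of $J$ have type $A_{p-2}$, and let $x=\sum_{j\in J}e_j$. Then $\fs$ is the contragredient Lie superalgebra of the matrix $C=(c_{jk})_{j,k\notin J}$, where
\[
c_{jk}=a_{jk}-\sum_{r,s\in J}a_{jr}(A_J^{-1})_{rs}\,a_{sk}.
\]
The parity of $j$ is that of $\sum_r m_r$, where $r$ runs over the neighbors of $j$ in $J$ and $m_r\in\{1,\dots,p-2\}$ is the position of $r$ in its component.
\end{corollary}

\begin{proof}
The matrix $A_J$ is invertible, so $\fl=\fh'\oplus\bigoplus_k\fsl_{p-1}$ with $\fh'=\bigcap_{j\in J}\ker d\alpha_j$. Since $\End(\ttL_{p-1})=\one$, we have $\sfS(\fsl_{p-1})=0$, and hence $\fs_0=\fh'$. Also $\sfS(\Lambda^mV)\simeq\ttL_{p-1}^{\ot m}$. Thus $\nabla=\Phi^J$, every $\fs_\nu$ is an even or odd line, and the simple roots have the stated parities.

For $j\notin J$, let $h'_j$ be the orthogonal projection of $h_j$ to $\fh'$. By invariance of $B$, it spans $[\fs_{\pi(\alpha_j)},\fs_{-\pi(\alpha_j)}]$. Moreover $d\alpha_k(h_j')=c_{jk}$. The $h'_j$ are linearly independent, and so are the restrictions of the $d\alpha_j$ to $\fh'$. As $\rk A=|J|+\rk C$, we have $\dim\fh'=2(\theta-|J|)-\rk C$. So $\fh'$ is a realization of $C$, and Theorem~\ref{thm:main}\ref{main5} completes the proof.
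\end{proof}

\begin{example}
Let $p=5$, $\Phi=E_8$ and $J=\{1,3,4,6,7,8\}$, of type $2A_3$. The node $5$ is adjacent to an end of each component of $J$, so it is even. The node $2$ is adjacent only to the end $4$, so it is odd. The diagonal entry of the inverse Cartan matrix of $A_3$ at an end node is $3/4$. With the nodes in the order $5,2$, we get
\[
C=\begin{pmatrix}1/2&-3/4\\-3/4&5/4\end{pmatrix},\qquad\text{which after rescaling the rows is}\qquad\begin{pmatrix}2&-3\\1&0\end{pmatrix}.
\]
This matrix and these parities define the Brown superalgebra, of superdimension $10|12$; see \cite{BGL} and \cite[\S2.4]{APS1}. Therefore
\[
\sfS(\mathfrak e_8,\ e_1+e_3+e_4+e_6+e_7+e_8)\simeq\brj(2;5).
\]
This gives the construction of $\brj(2;5)$ asked for in \cite[\S1]{Kan}.
\end{example}

\end{document}
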